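# Schrödinger operators with slowly decaying potentials: local Szegő theorem in $L^4$ and sharp resonant set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the absolutely continuous (a.c.) spectrum of half-line Schrödinger operators whose potential is not square integrable. Killip proved in 2002 that if $V\in L^3$ and $\widehat V$ is square integrable on an interval, then the a.c. spectrum fills the corresponding energies. We raise the exponent to $4$, show that $4$ is optimal, and prove a converse: for $V\in L^4$, the logarithm of the spectral density is locally integrable exactly where $\widehat V$ is locally square integrable.

We then treat all finite exponents. If $V$ is a finite sum of pieces $V_j\in L^{p_j}$ with Fourier supports $K_j$, the a.c. spectrum survives outside the sumsets $K_{j_1}+\dots+K_{j_s}$ with $\sum_i 1/p_{j_i}<1/2$. A corresponding statement holds over periodic backgrounds. When the $K_j$ are finite unions of intervals, we construct potentials whose a.c. spectrum disappears on all these sumsets. The main observation is that each term in the expansion of the Riccati equation either misses the resonant frequency or has enough factors to be square integrable.

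## 1. Introduction

### 1.1. Presentation of the model

We consider the operator
$$H=-\frac{d^2}{dx^2}+q(x)+V(x)\quad\text{on }L^2(\mathbb R_+),$$
with a Dirichlet condition at $0$. The background $q$ is real, locally integrable and periodic, the main case being $q=0$. The perturbation $V$ is real and uniformly locally integrable, so $H$ is in the limit point case at infinity.

For $\operatorname{Im}E>0$, let $\psi$ be the square integrable solution of $-\psi''+(q+V)\psi=E\psi$. The Weyl function $m(E)=\psi'(0)/\psi(0)$ has positive imaginary part. The a.c. part of the spectral measure $\mu$ has density
$$\mu'(E)=\pi^{-1}\operatorname{Im}m(E+i0).$$
We say that the **Szegő condition holds at $E_0$** if $\log\mu'$ is integrable in a neighborhood of $E_0$. In that case $\mu'>0$ almost everywhere near $E_0$, so the a.c. spectrum fills this neighborhood.

### 1.2. Literature review

Let $q=0$. Christ and Kiselev [1] and Remling [21] proved that the a.c. spectrum fills $\mathbb R_+$ if $V=O(x^{-a})$ with $a>1/2$. Deift and Killip [3] reached $V\in L^2$, and Killip and Simon [11, 12] characterized the corresponding spectral measures. Sparse and random examples [19, 13] show that no larger exponent is possible without further hypotheses. See [5] for a survey.

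Beyond $L^2$, information on the frequencies of $V$ is needed. Molchanov, Novitskii and Vainberg [18] treated $V\in L^{s+2}$ with $V^{(s)}\in L^2$. Denisov [4] and Kaluzhny and Shamis [9] treated Jacobi matrices with square summable variation. Lukic [16] considered Wigner–von Neumann potentials with $L^p$ amplitudes of bounded variation, and proved pure absolute continuity away from finitely many sums of the frequencies.

On the unit circle, the related higher-order Szegő theorems concern finitely many singular frequencies [7]. Resonances between them recently led Yan [24] to a counterexample to Lukic's conjecture.

### 1.3. Local $L^2$ conditions and aims of the paper

The closest earlier work is that of Killip [10], who proved two results for $V\in L^3$.

- If $q=0$ and $\widehat V$ is square integrable on $[a,b]\subset\mathbb R_+$, the a.c. spectrum fills $[a^2/4,b^2/4]$.
- If $q$ is periodic and $\widehat V$ is uniformly locally square integrable, the a.c. spectrum is preserved.

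To our knowledge, the exponent $3$ has not been improved. The expected threshold is $4$, because second-order scattering is quadratic in $V$, and $V^2\in L^2$ exactly when $V\in L^4$. Compare the sparse examples in [17, 22].

We answer three questions. What is the optimal exponent in Killip's theorem? Is his condition on $\widehat V$ necessary for the Szegő condition? Which energies retain a.c. spectrum when the exponent is larger?

## 2. Main results

### 2.1. Riccati formulation

If $q=0$, put $\Lambda=\{0\}$, $\mathcal B=(0,\infty)$, $k(E)=\sqrt E$ and $\phi=1$. Otherwise let $T$ be the period, $\Lambda=\frac{2\pi}{T}\mathbb Z$, $\mathcal B$ the set where Hill's discriminant lies in $(-2,2)$, and $k(E)$ the increasing quasimomentum.

We use the following facts from Floquet theory [6]. Let $E_0\in\mathcal B$ and $k_0=k(E_0)$. Near $k_0$, the inverse function $E(k)$ is holomorphic and $\operatorname{Im}E(k)$ has the sign of $\operatorname{Im}k$. The unperturbed equation has a solution $e^{ikx}\phi(x,k)$, where $\phi$ is periodic, nowhere zero, and holomorphic in $k$ with values in $C^1$. The function
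$$m_0=ik+\phi'/\phi$$
has imaginary part bounded below by a positive constant.

Write $\kappa=\operatorname{Im}k$ and $h^*(x,k)=\overline{h(x,\bar k)}$. If $\psi$ solves the eigenvalue equation at energy $E(k)$, then $m=\psi'/\psi$ solves $m'+m^2=q+V-E(k)$. We compare $m$ with a function $m_1$ satisfying
$$m_1'+m_1^2=q+V-E(k)-F. \tag{2.1}$$
Set
$$\Theta=m_1-m_1^*,\qquad \rho=\frac{m-m_1}{m-m_1^*}=1-\frac{\Theta}{m-m_1^*},\qquad f=\frac F\Theta,\qquad g=\frac{F^*}\Theta .$$
We have $(m-m_1)'=-(m+m_1)(m-m_1)+F$, and the same identity with $m_1^*,F^*$ in place of $m_1,F$. Hence
$$\rho'=-\Theta\rho+(1-\rho)(f-g\rho). \tag{2.2}$$
For real $k$, $\Theta$ is purely imaginary and $\bar f=-g$. If moreover $\operatorname{Im}m>0$ and $\operatorname{Im}m_1>0$, it follows that
$$1-|\rho|^2=\frac{4\operatorname{Im}m\,\operatorname{Im}m_1}{|m-\overline{m_1}|^2},\qquad \partial_x\log(1-|\rho|^2)=2\operatorname{Re}(g\rho). \tag{2.3}$$

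### 2.2. Functional spaces

We write $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, $D=-i\partial_x$ and $\operatorname{sp}f=\operatorname{supp}\widehat f$. Functions given on $\mathbb R_+$ are extended by zero. For $1\le p<\infty$, let $\mathcal L^p=\ell^p(L^1)$, with norm
$$\|f\|_{\mathcal L^p}=\big\||f|*\mathbf 1_{[0,1]}\big\|_{L^p(\mathbb R)}.$$
This space contains $L^s$ for all $1\le s\le p$. Its norm is translation invariant, so convolution with a finite measure is bounded on it.

Fix exponents $p_1,\dots,p_N\in(2,\infty)$ and closed sets $K_j=-K_j\subset\mathbb R$. The *weight* of a nonzero multi-index $\gamma\in\mathbb N^N$ is
$$\sigma(\gamma)=\sum_j\gamma_j/p_j .$$
Let $K_\gamma$ be the closure of the set of all sums of one element of $\Lambda$ and, for each $j$, of $\gamma_j$ elements of $K_j$. The *resonant set* is the finite union
$$\mathcal R=\bigcup_{\sigma(\gamma)<1/2}K_\gamma .$$
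It is closed and symmetric.

### 2.3. Main results

Our first result is a local Szegő theorem.

**Theorem 2.1.** *Let $q=0$, $V\in\mathcal L^4$ and $k_0>0$. The following are equivalent:*

1. *the distribution $\widehat V$ is a square integrable function in a neighborhood of $2k_0$;*
2. *the Szegő condition holds at $k_0^2$.*

The implication $1\Rightarrow2$ is a special case of the next theorem.

**Theorem 2.2.** *Let $q$ be periodic or zero. Assume that $V=V_0+V_1+\dots+V_N$ on $\mathbb R_+$, where the $V_j$ are real functions on $\mathbb R$ such that $V_0\in H^{-1}\cap\mathcal L^{p_0}$ for some $p_0\in[2,\infty)$, and*
$$V_j\in\mathcal L^{p_j},\qquad \operatorname{sp}V_j\subset K_j\qquad(1\le j\le N).$$
*Then the Szegő condition holds at every $E_0\in\mathcal B$ with $2k(E_0)\notin\mathcal R$.*

The set $\mathcal R$ cannot be reduced. Let $\sigma_*$ be the largest weight smaller than $1/2$, and put $s_j=2\sigma_*p_j<p_j$.

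**Theorem 2.3.** *Let $q=0$ and $\varepsilon>0$. Assume that each $K_j$ is a nonempty finite union of compact intervals of positive length. There exist real smooth functions $V_j$, rapidly decreasing as $x\to-\infty$, with*
$$\operatorname{sp}V_j\subset K_j,\qquad V_j\in\bigcap_{s>s_j}L^s,\qquad |V_j(x)|\le C\langle x\rangle^{-\frac1{(1+\varepsilon)s_j}},$$
*such that for $V=V_1+\dots+V_N$ the set $\{\mu'>0\}$ equals $\{k^2:k>0,\ 2k\notin\mathcal R\}$ up to a Lebesgue null set.*

**Remark 2.1 (optimality of $4$).** Take $N=1$, $p_1=5$ and $K_1=[-4,-3]\cup[3,4]$. Then $s_1=4$ and $\mathcal R\supset[6,8]$. Theorem 2.3 gives a potential on $\mathbb R_+$ that lies in every $L^s$, $s>4$, and whose Fourier transform is square integrable on $(6,8)$. Yet there is no a.c. spectrum in $(9,16)$. The decay exponent of this example can be taken arbitrarily close to $1/4$.

**Remark 2.2 (band-limited potentials).** Let $q=0$ and $2n<p\le2n+2$ with $n\ge1$. Every $V\in L^p(\mathbb R)$ with $\operatorname{sp}V\subset[-b,b]$ has a.c. spectrum filling $[(nb/2)^2,\infty)$. Some such $V$ has purely singular spectrum below this threshold. These are the energies that appear as "effective mobility edges" in the physics of correlated disorder [15].

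**Remark 2.3 (oscillating potentials).** Let $V=\sum_{l\le l_0} a_l(x)\cos(\omega_lx+\theta_l)$, with $a_l\in L^p(\mathbb R)$, $2<p<\infty$, and $a_l^{(s)}\in L^2$ for some $s\ge1$. For every $\delta>0$, each $a_l$ is the sum of an $L^p$ function with frequencies in $[-\delta,\delta]$ and an $L^2$ function. So the Szegő condition holds at $E\in\mathcal B$ unless $2k(E)$ is, modulo $\Lambda$, a sum of fewer than $p/2$ of the numbers $\pm\omega_l$. No commensurability or bounded variation is required.

Killip's periodic theorem also extends to $\mathcal L^4$, in a local form.

**Corollary 2.4.** *Let $V\in\mathcal L^4$ and $E_0\in\mathcal B$. Suppose that for some $\delta>0$ the distribution $\langle\xi\rangle^{-1}\widehat V$ is a square integrable function on $2k(E_0)+(-\delta,\delta)+\Lambda$. Then the Szegő condition holds at $E_0$.*

### 2.4. Strategy of the proof

Let $q=0$ and $m_1=ik+u$. Then (2.1) reads
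$$(\partial_x+2ik)u=V-u^2-F .$$
The operator on the left is invertible away from the frequency $-2k_0$. We solve iteratively away from that frequency and put what remains into $F$.

**Case $p=4$.** The part of $V$ near $-2k_0$ is in $L^2$ by hypothesis. The rest produces $u\in L^4$, and $u^2\in L^2$ whatever its frequencies are.

**Case $p<\infty$.** A term of multi-degree $\gamma$ has frequencies in $K_\gamma$ and lies in $L^{1/\sigma(\gamma)}$. It therefore misses $-2k_0$ or belongs to $L^2$.

In both cases $F\in L^2$, holomorphically in $k$. Identity (2.3) then expresses the logarithm of the density through a holomorphic function of size $O(1/\kappa)$, which a contour integral controls.

Several ingredients come from earlier work. The contour argument with a weight vanishing at the endpoints is Killip's [10]. Its combination with a local analytic diagonalization appears in [4, 9]. The iteration is of Harris–Lutz type [8], and (2.3) is a layer-stripping identity as in [23]. The technique of giving each frequency range its own Lebesgue exponent, and combining Hölder's inequality with the addition of Fourier supports, is used by Crin-Barat and Song [2] for the damped Euler system; Lemma 3.1(1) is a product law of this kind. The examples follow the sparse and random constructions of [19, 13].

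### 2.5. Outline of the paper

Section 3 states the product and contour estimates. Theorems 2.2, 2.1 and 2.3 are proved in Sections 4, 5 and 6 respectively. The Appendix contains two quoted results and the proofs of the lemmas of Section 3.

## 3. Product and contour estimates

For $\sigma>0$, put
$$X_\sigma=C_0(\mathbb R)\cap L^{\max\{2,1/\sigma\}}(\mathbb R),$$
where $C_0$ denotes the continuous functions vanishing at infinity. Given $k_0$ and $r>0$, choose $\chi\in C_c^\infty$ equal to $1$ for $|\xi+2k_0|\le4r$ and supported in $|\xi+2k_0|\le5r$. For $|k-k_0|<r$, define
$$P=\chi(D),\qquad G_k=\frac{1-\chi(D)}{i(D+2k)},\qquad\text{so that}\qquad(\partial_x+2ik)G_k=1-P .$$

**Lemma 3.1.**

1. *Multiplication is bounded from $X_\sigma\times X_{\sigma'}$ to $X_{\sigma+\sigma'}$, and $\operatorname{sp}(f_1f_2)\subset\overline{\operatorname{sp}f_1+\operatorname{sp}f_2}$. If $a$ is continuous and $T$-periodic and $h\in\mathcal L^p$, then $\operatorname{sp}(ah)\subset\overline{\operatorname{sp}h+\frac{2\pi}T\mathbb Z}$.*
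2. *For $2\le p<\infty$, the operators $P$ and $G_k$ are bounded from $\mathcal L^p$ to $X_{1/p}$, from $X_\sigma$ to $X_\sigma$, and from $H^{-1}\cap\mathcal L^p$ to $X_{1/2}$. They do not enlarge Fourier supports, and $G_k$ is holomorphic in $k$ for these operator norms.*

**Lemma 3.2.** *If $a_i\in[1,\infty)$, $\sum_{i=1}^n1/a_i=1$ and $0<\kappa\le1$, then*
$$\int_{\mathbb R^n}e^{-\kappa\operatorname{diam}\{x_1,\dots,x_n\}}\prod_i|f_i(x_i)|\,dx\le C\kappa^{1-n}\prod_i\|f_i\|_{\mathcal L^{a_i}} .$$

For the last lemma, set
$$\Omega_r=\{|k-k_0|<r,\ \kappa>0\},\qquad J_r=(k_0-r,k_0+r),\qquad W_r(k)=r^2-(k-k_0)^2 .$$

**Lemma 3.3.** *Let $\Phi$ be bounded and holomorphic in $\Omega_r$, with $|\Phi(k)|\le A\kappa^{-n}$ for an integer $n\ge1$. Then*
$$\Big|\int_{J_r}W_r(k)^n\,\Phi(k+i0)\,dk\Big|\le\pi r(2r)^nA .$$

## 4. Proof of Theorem 2.2

### 4.1. A priori estimate

**Proposition 4.1.** *Let $E_0\in\mathcal B$. Suppose that $k\mapsto v\in C_0(\mathbb R)$ and $k\mapsto F\in L^2(\mathbb R)$ are holomorphic near $k_0$, and that $m_1=m_0+v$ satisfies (2.1) on $\mathbb R_+$. Then the Szegő condition holds at $E_0$.*

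*Proof.* **Step 1: the comparison function.** Take $r<1$ small. For $|k-k_0|\le r$, the functions $v$ and $\partial_kv$ range over compact subsets of $C_0$. Hence there are $x_0$ and $c>0$ such that, for these $k$ and all $x\ge x_0$,
$$\operatorname{Im}m_1\ge c,\qquad|m_1|\le C,\qquad|\partial_kv|\le\tfrac12 .$$
In particular $\operatorname{Im}m_1^*\le-c$ and $2c\le|\Theta|\le C$. For $\kappa\ge0$,
$$\operatorname{Re}\Theta=-2\kappa+\partial_x\log|\phi/\phi^*|+\operatorname{Re}\big(v(k)-v(\bar k)\big),$$
and the last term is at most $\kappa$. Therefore
$$\Big|\exp\int_x^y\Theta\Big|\le Ce^{-\kappa(y-x)}\qquad(x_0\le x\le y). \tag{4.1}$$

**Step 2: complex $k$.** Let $L>x_0$; all constants below are independent of $L$. Let $\mu_L$ be the spectral measure for the potential $q+V\mathbf 1_{[0,L]}$. Let $\psi_L$ be the solution for this potential that equals $e^{ikx}\phi$ for $x\ge L$.

For $k\in\overline{\Omega_r}$, the function $\operatorname{Im}(\overline{\psi_L}\psi_L')$ has derivative $-\operatorname{Im}E(k)\,|\psi_L|^2\le0$ and is positive at $L$. Thus $m=\psi_L'/\psi_L$ is finite, with $\operatorname{Im}m>0$ on $[0,L]$.

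Define $\rho$ on $[x_0,L]$ as in Section 2.1. Since $|m-m_1^*|\ge c$, we have $|\rho|\le C$. Integrating (2.2) backwards from $L$ and using (4.1) gives
$$|\rho(x)|\le Ce^{-\kappa(L-x)}+C\int_x^Le^{-\kappa(y-x)}\big(|F|+|F^*|\big)(y)\,dy .$$
Young's inequality yields $\|\rho\|_{L^2(x_0,L)}\le C/\kappa$. Consequently
$$\Phi_L(k)=\int_{x_0}^Lg\rho\,dx$$
satisfies $|\Phi_L|\le C/\kappa$. It is holomorphic in $\Omega_r$ and continuous on the closure. By Lemma 3.3,
$$\Big|\int_{J_r}W_r\Phi_L\,dk\Big|\le C. \tag{4.2}$$

**Step 3: real $k$.** We have $m(L)=m_0(L)$, so the first formula in (2.3) gives $1-|\rho(L)|^2\ge c'>0$. The second gives
$$\log(1-|\rho(x_0)|^2)\ge-2\operatorname{Re}\Phi_L-C .$$
Next,
$$\frac{\operatorname{Im}m}{1+|m|^2}=\frac{\operatorname{Im}(\overline{\psi_L}\psi_L')}{|\psi_L|^2+|\psi_L'|^2}.$$
The numerator on the right is constant in $x$, and the transfer matrix over $[0,x_0]$ does not depend on $L$. Also $|m-\overline{m_1}|^2\ge c'(1+|m|^2)$ at $x_0$. Hence
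$$1-|\rho(x_0)|^2\le C\frac{\operatorname{Im}m(x_0)}{1+|m(x_0)|^2}\le C\operatorname{Im}m(0)=C\pi\,\mu_L'(E(k)).$$
Together with (4.2), this shows
$$\int_{J_r}W_r(k)\log\mu_L'(E(k))\,dk\ge-C .$$

In the limit point case the Weyl functions converge as $L\to\infty$, so $\mu_L\to\mu$ vaguely. By Lemma A.1, the same lower bound holds for $\mu$. Since $\log_+\mu'\le\mu'$ is locally integrable, the proof is complete. ∎

### 4.2. Construction of the approximate solution

Assume $2k_0\notin\mathcal R$, and choose $r$ so small that $\operatorname{supp}\chi\cap\mathcal R=\emptyset$. The substitution $m_1=m_0+\phi^{-2}u$ turns (2.1) into
$$(\partial_x+2ik)u+\phi^{-2}u^2=\phi^2(V-F). \tag{4.3}$$

We include $V_0$ in the notation by adding the index $j=0$, with weight $1/2$ and $K_0=\mathbb R$. This does not change $\mathcal R$. Let $e_0,\dots,e_N$ be the unit multi-indices, and fix an integer $n\ge\frac12\max_{j\ge1}p_j$. For $1\le|\gamma|\le n$, define recursively
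$$S_{e_j}=\phi^2V_j,\qquad S_\gamma=-\phi^{-2}\sum_{\gamma'+\gamma''=\gamma}u_{\gamma'}u_{\gamma''}\quad(|\gamma|\ge2),\qquad u_\gamma=G_kS_\gamma ,$$
where $\gamma'$ and $\gamma''$ are nonzero.

Multiplication by $\phi^2\in C^1_b$ preserves $\mathcal L^p$ and $H^{-1}$. So Lemma 3.1 and induction on $|\gamma|$ give
$$u_\gamma,\ PS_\gamma\in X_{\sigma(\gamma)},\qquad\operatorname{sp}S_\gamma,\ \operatorname{sp}u_\gamma\subset K_\gamma ,$$
with holomorphic dependence on $k$.

Set $u=\sum_{1\le|\gamma|\le n}u_\gamma$. Summing the identities $(\partial_x+2ik)u_\gamma=S_\gamma-PS_\gamma$, we find that (4.3) holds on $\mathbb R_+$ with
$$F=\phi^{-2}\sum_{|\gamma|\le n}PS_\gamma-\phi^{-4}\sum_{\substack{|\gamma'|,|\gamma''|\le n\\|\gamma'+\gamma''|>n}}u_{\gamma'}u_{\gamma''}.$$
There are three kinds of terms.

- If $\sigma(\gamma)<1/2$, then $\operatorname{sp}S_\gamma\subset\mathcal R$, so $PS_\gamma=0$.
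- If $\sigma(\gamma)\ge1/2$, then $PS_\gamma\in L^2$.
- In the last sum $\sigma(\gamma'+\gamma'')\ge1/2$, so each product is in $L^2$.

Thus $F$ is holomorphic with values in $L^2$. Proposition 4.1, with $v=\phi^{-2}u$, proves Theorem 2.2. ∎

## 5. Proof of Theorem 2.1 and Corollary 2.4

### 5.1. Sufficiency

We prove Corollary 2.4, whose case $q=0$ is the implication $1\Rightarrow2$.

Choose a smooth, real, even, $\Lambda$-invariant function $\zeta$ that equals $1$ near $\pm2k_0+\Lambda$ and is supported within distance $\delta/2$ of this set. The operator $\zeta(D)$ is convolution with a finite measure. Since $V$ is real, the hypothesis gives
$$V_0=\zeta(D)V\in H^{-1}\cap\mathcal L^4 .$$
The function $V_1=V-V_0\in\mathcal L^4$ has Fourier support in the $\Lambda$-invariant set $K_1=\operatorname{supp}(1-\zeta)$. For $N=1$ and $p_1=4$, we have $\mathcal R=K_1$, which does not contain $2k_0$. Theorem 2.2 applies.

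### 5.2. Necessity

Let $q=0$, and suppose that $\log\mu'(k^2)$ is integrable on $J_r$, with $r\le\min\{1,k_0/2\}$. Put $V_L=V\mathbf 1_{[0,L]}$. Constants in this subsection do not depend on $L$ or on the radii $s,t\in[r/2,r]$.

Let $m(x,k)$ be the logarithmic derivative of the square integrable solution for the full potential $V$. Apply Section 2.1 with $m_1=ik$ and $F=V$. For $k\in\Omega_r$, the function $\rho=(m-ik)/(m+ik)$ is uniformly bounded, because $\operatorname{Im}m>0$. It satisfies
$$\rho'=-2ik\rho+g(1-\rho)^2,\qquad g=\frac V{2ik}.$$
The function $\Phi_L=\int_0^Lg\rho\,dx$ is bounded and holomorphic in $\Omega_r$.

**Step 1: upper bound on the real axis.** For almost every $k\in J_r$, the boundary value $m(0,k+i0)$ exists and lies in the open upper half-plane. The same then holds for $m(x,k+i0)$ for every $x$, since transfer matrices are real. By dominated convergence and (2.3),
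$$2\operatorname{Re}\Phi_L(k+i0)\le-\log(1-|\rho(0)|^2)=2\log|m(0)+ik|-\log\big(4\pi k\mu'(k^2)\big).$$
The right side is integrable, because $\log_+$ of the modulus of a Herglotz function is locally integrable on the boundary. Hence
$$\int_{J_s}W_s^3\operatorname{Re}\Phi_L\,dk\le C. \tag{5.1}$$

**Step 2: expansion to third order.** For $\kappa>0$, set
$$\mathcal Th(x)=-\int_x^\infty e^{2ik(y-x)}h(y)\,dy,\qquad\mathcal Ah(x)=\int_x^\infty e^{-2\kappa(y-x)}|V(y)|\,h(y)\,dy .$$
Since $\rho$ is bounded, $\rho=\mathcal T[g(1-\rho)^2]$. Put $\rho_1=\mathcal Tg$ and $\rho_2=-2\mathcal T(g\rho_1)$. Then
$$\rho-\rho_1=\mathcal T[g(\rho^2-2\rho)],\qquad\rho-\rho_1-\rho_2=\mathcal T\big[g\big(\rho^2-2(\rho-\rho_1)\big)\big].$$
We obtain successively
$$|\rho|\le C\mathcal A1,\qquad|\rho-\rho_1|\le C\mathcal A^21,\qquad|\rho-\rho_1-\rho_2|\le C\big(\mathcal A^31+\mathcal A[(\mathcal A1)^2]\big).$$
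Lemma 3.2, with four exponents equal to $4$, gives
$$\int_0^\infty|g|\,|\rho-\rho_1-\rho_2|\,dx\le C\kappa^{-3}.$$

For integrable functions, define
$$Q_2[h]=\frac1{4k^2}\iint_{x<y}e^{2ik(y-x)}h(x)h(y)\,dx\,dy,$$
$$Q_3[h_1,h_2,h_3]=\frac1{4ik^3}\iiint_{x<y<z}e^{2ik(z-x)}h_1(x)h_2(y)h_3(z)\,dx\,dy\,dz,$$
and write $Q_3[h]=Q_3[h,h,h]$. These functions are holomorphic in $\Omega_r$ and continuous on its closure.

The difference between $\int_0^Lg(\rho_1+\rho_2)\,dx$ and $Q_2[V_L]+Q_3[V_L]$ consists of the same integrals for $V$, over the regions where the first variable is below $L$ and the last is above $L$. By uniform local integrability of $V$, it is $O(\kappa^{-3})$. Therefore
$$\big|\Phi_L-Q_2[V_L]-Q_3[V_L]\big|\le C\kappa^{-3}\quad\text{in }\Omega_r .$$
For real $k$ we have $\operatorname{Re}Q_2[V_L]=|\widehat{V_L}(2k)|^2/(8k^2)$. Lemma 3.3 and (5.1) now give
$$\int_{J_s}W_s^3\,|\widehat{V_L}(2k)|^2\,dk\le C+C\Big|\int_{J_s}W_s^3\operatorname{Re}Q_3[V_L]\,dk\Big|. \tag{5.2}$$

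**Step 3: cancellation in the cubic term.** Let $h\in L^1$ be real, let $k$ be real, and suppose $\widehat h(2k)=0$. With $a(y)=\int_{-\infty}^ye^{-2ikx}h(x)\,dx$, we have $\int_y^\infty e^{2ikz}h(z)\,dz=-\overline{a(y)}$. Thus
$$Q_3[h]=-\frac1{4ik^3}\int h|a|^2\,dy,\qquad\text{so}\qquad\operatorname{Re}Q_3[h]=0. \tag{5.3}$$

Put $M(t)=\|\widehat{V_L}\|_{L^2(2J_t)}$. For $s<t$, choose a smooth even function $0\le\zeta\le1$, equal to $1$ on $2J_s$, supported in $\pm2J_t$, with $|\zeta'|\le C/(t-s)$. The kernel of $\zeta(D)$ has $L^1$ norm at most $C\|\zeta\|_{H^1}\le C(t-s)^{-1/2}$. So the real integrable functions $R=\zeta(D)V_L$ and $U=V_L-R$ satisfy
$$\|R\|_{\mathcal L^2}\le CM(t),\qquad\|U\|_{\mathcal L^4}\le C(t-s)^{-1/2}.$$
By (5.3), $\operatorname{Re}Q_3[U]=0$ on $J_s$. Moreover,
$$Q_3[V_L]-Q_3[U]=Q_3[R,V_L,V_L]+Q_3[U,R,V_L]+Q_3[U,U,R].$$
Lemma 3.2, with exponents $2,4,4$, bounds this by $C\kappa^{-2}(t-s)^{-1}M(t)$. By Lemma 3.3, the right side of (5.2) is at most $C(t-s)^{-1}(1+M(t))$.

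**Step 4: iteration.** Let $r/2\le s'<t\le r$ and $s=(s'+t)/2$. Since $W_s\ge c(t-s')$ on $J_{s'}$, we obtain
$$M(s')^2\le C(t-s')^{-4}\big(1+M(t)\big).$$
Thus $y_n=1+M\big(r(1-2^{-n-1})\big)$ satisfies $y_n\le C4^ny_{n+1}^{1/2}$. For fixed $L$, the sequence $(y_n)$ is bounded. Iterating gives
$$y_0\le\prod_{n\ge0}(C4^n)^{2^{-n}},$$
a finite bound independent of $L$. Finally $\widehat{V_L}\to\widehat V$ in distributions, so $\widehat V\in L^2(2J_{r/2})$. ∎

## 6. Proof of Theorem 2.3

### 6.1. Reflection by one bump

Let $k>0$ and let $U\in L^1(\mathbb R)$ be real. The Jost solution of $-\psi''+U\psi=k^2\psi$, with $\psi\sim e^{ikx}$ at $+\infty$, satisfies
$$\psi=\alpha(U)e^{ikx}+\beta(U)e^{-ikx}+o(1)\qquad(x\to-\infty),$$
with the corresponding formula for $\psi'$. We have $|\alpha|^2-|\beta|^2=1$ and $\beta(0)=0$. By the Volterra series, $\beta$ is Lipschitz on bounded subsets of $L^1$.

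Let $\mathcal W$ be the separable Fréchet space of tuples $B=(B_1,\dots,B_N)$ of real Schwartz functions with $\operatorname{sp}B_j\subset K_j$. For $\tau>0$, put
$$B[\tau]=\sum_j\tau^{1/p_j}B_j .$$

**Lemma 6.1.** *For all but finitely many $k>0$ with $2k\in\mathcal R$, there is a nonempty open set of $B\in\mathcal W$ such that*
$$\liminf_{\tau\to0}\tau^{-\sigma_*}|\beta(B[\tau])|>0. \tag{6.1}$$

*Proof.* Each $K_\gamma$ with $\sigma(\gamma)<1/2$ is a finite union of sums of intervals. Discard the finitely many $k$ for which $-2k$ is an endpoint of such a sum. Let $\sigma\le\sigma_*$ be the least weight of a multi-index $\gamma$ with $-2k\in K_\gamma$.

Consider the potential $\sum_jz_jB_j$ for small $z\in\mathbb C^N$. By the Volterra series, $e^{-ikx}\psi$ and $e^{-ikx}\psi'$ are holomorphic in $z$ with values in $C_b(\mathbb R)$, and $|\psi|\ge1/2$. Hence
$$w=\psi'/\psi-ik=\sum_{\gamma\ne0}z^\gamma w_\gamma$$
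converges absolutely in $C_b(\mathbb R)$. The coefficients vanish at $+\infty$ and solve
$$(\partial_x+2ik)w_\gamma=S_\gamma,\qquad S_{e_j}=B_j,\qquad S_\gamma=-\sum_{\gamma'+\gamma''=\gamma}w_{\gamma'}w_{\gamma''}\quad(|\gamma|\ge2).$$

By induction, $S_\gamma$ is a Schwartz function with Fourier support in $K_\gamma$ whenever $\sigma(\gamma)\le\sigma$. Indeed, if $\sigma(\gamma)<\sigma$, then $-2k\notin K_\gamma$, and $w_\gamma$ is the Schwartz function with transform $\widehat{S_\gamma}/(i(\xi+2k))$. If $\sigma(\gamma)=\sigma$, then
$$e^{2ikx}w_\gamma\to-\widehat{S_\gamma}(-2k)\qquad(x\to-\infty).$$

Take $z_j=\tau^{1/p_j}$ and put $c(B)=\sum_{\sigma(\gamma)=\sigma}\widehat{S_\gamma}(-2k)$. Since $w=-2ik\beta e^{-ikx}/\psi+o(1)$ at $-\infty$,
$$4k|\beta(B[\tau])|\ge\limsup_{x\to-\infty}|w|\ge\tau^\sigma|c(B)|-o(\tau^\sigma).$$
It remains to show that the continuous polynomial $c$ on $\mathcal W$ is not zero. Its terms have distinct multi-degrees, so one nonzero term suffices.

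Fix $\gamma$ of weight $\sigma$ with $-2k\in K_\gamma$. Let $n=|\gamma|$, and let $j_1,\dots,j_n$ list each index $j$ exactly $\gamma_j$ times. The recursion shows that $\widehat{S_\gamma}(-2k)$ is a nonzero multiple of
$$\int_{\xi_1+\dots+\xi_n=-2k}M_n(\xi)\prod_{i=1}^n\widehat{B_{j_i}}(\xi_i). \tag{6.2}$$
Here $M_n$ is the symmetric rational function defined by $M_1=1$ and
$$M_n(\xi)=\sum_{\emptyset\ne A\subsetneq\{1,\dots,n\}}\frac{M_{|A|}(\xi_A)\,M_{n-|A|}(\xi_{A^c})}{\big(2k+\sum_{i\in A}\xi_i\big)\big(2k+\sum_{i\notin A}\xi_i\big)} .$$
For $n=1$, (6.2) means $\widehat{B_{j_1}}(-2k)$. By minimality of $\sigma$, no denominator vanishes on $\prod_iK_{j_i}$.

At the point $\xi_1=\dots=\xi_n=-2k/n$, every denominator in the recursion is positive, so $M_n>0$. Thus $M_n$ is a nonzero rational function on the hyperplane of integration. It cannot vanish identically on the intersection of this hyperplane with $\prod_i\operatorname{int}K_{j_i}$, which is relatively open and, by our choice of $k$, nonempty.

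Suppose that (6.2) vanished on all of $\mathcal W$. By polarization, it would vanish with $n$ independent real functions in place of the $B_{j_i}$. Since the sets $K_j$ are symmetric, it would then vanish for complex ones as well. This forces $M_n=0$ on the open set above, a contradiction. ∎

### 6.2. Construction of the potential

Choose a dense sequence $(B^{(\nu)})_{\nu\ge0}$ in $\mathcal W$. The rescaling $B_j\mapsto\lambda^{1/p_j}B_j$ preserves (6.1). After rescaling each term, we may therefore assume that the sequence is bounded in $\mathcal W$, and that for every $k$ allowed by Lemma 6.1 some $B^{(\nu)}$ satisfies (6.1).

Let $\nu(n)$ be the exponent of $2$ in $n$. Let $Y_n$ be independent random variables with a common smooth density $\eta$ supported in $[-1,1]$. Put
$$\tau_n=n^{-1/(2\sigma_*)},\qquad\ell_n=n^\varepsilon,\qquad t_n=4\sum_{i\le n}\ell_i,\qquad x_n=t_n-2\ell_n+\ell_nY_n,$$
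and define
$$V_j(x)=\sum_{n\ge1}\tau_n^{1/p_j}B_j^{(\nu(n))}(x-x_n).$$
We have $\tau_n^{1/p_j}=n^{-1/s_j}$, $0<x_n\le4n^{1+\varepsilon}$ and $x_{n+1}-x_n\ge2$. Together with the uniform Schwartz bounds, these facts give the support, integrability and decay properties in Theorem 2.3, for every realization. By Theorem 2.2, $\mu'(k^2)>0$ for almost every $k>0$ with $2k\notin\mathcal R$. Since $V\to0$, there is no a.c. spectrum at negative energies.

### 6.3. Absence of a.c. spectrum on the resonant set

Let $U_n=B^{(\nu(n))}[\tau_n]\,\mathbf 1_{[-\ell_n,\ell_n]}$ and $\widetilde V=\sum_nU_n(\cdot-x_n)$. The $n$-th bump of $\widetilde V$ is supported in $[t_{n-1},t_n]$, and its discarded tail has $L^1$ norm $O(n^{-2})$. Thus $V-\widetilde V\in L^1$. By Lemma A.2, it suffices to treat $\widetilde V$, whose spectral measure we call $\widetilde\mu$.

Fix $k$ as in Lemma 6.1, and write $\alpha_n=\alpha(U_n)$, $\beta_n=\beta(U_n)$. Then $\beta_n\to0$. For a suitable $\nu$, (6.1) gives $|\beta_n|\ge cn^{-1/2}$ for all large $n$ with $\nu(n)=\nu$. These $n$ form an arithmetic progression, so
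$$\sum_n|\beta_n|^2=\infty. \tag{6.3}$$

Let $\varphi$ solve $-\varphi''+\widetilde V\varphi=k^2\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Define $A_n$ by
$$A_ne^{ikt_n}=\varphi(t_n)-i\varphi'(t_n)/k .$$
Crossing the $n$-th bump gives $A_n=\overline{\alpha_n}A_{n-1}-\overline{\beta_n}e^{-2ikx_n}\overline{A_{n-1}}$. Hence
$$|A_n|=|A_{n-1}|\,|\alpha_n-\beta_ne^{i\theta_n}|,\qquad\theta_n=2kx_n+2\arg A_{n-1}.$$

Condition on $Y_1,\dots,Y_{n-1}$. The $l$-th Fourier coefficient of the law of $\theta_n$ modulo $2\pi$ has modulus $|\widehat\eta(2kl\ell_n)|$. Since $\widehat\eta$ decreases rapidly, this law has density $(1+O(n^{-2}))/(2\pi)$. Also, for $|\alpha|^2=1+|\beta|^2$ and small $\beta$,
$$\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|\alpha-\beta e^{i\theta}|}=1-\frac{|\beta|^2}4+O(|\beta|^4).$$
For large $n$, it follows that
$$\mathbb E|A_n|^{-1}\le(1+Cn^{-2})\big(1-\tfrac15|\beta_n|^2\big)\,\mathbb E|A_{n-1}|^{-1}.$$
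By (6.3), $\mathbb E|A_n|^{-1}\to0$.

Dominated convergence now shows that $\min\{1,|A_n|^{-1}\}\to0$ in $L^1$ of the product of the probability space with $\{k>0:2k\in\mathcal R\}$. Passing to a subsequence and using Fubini's theorem, we fix a realization for which
$$|A_{n_i}(k)|\to\infty\qquad\text{for almost every }k>0\text{ with }2k\in\mathcal R. \tag{6.4}$$

We conclude with an argument of Last and Simon [14]. For $b=1+\|\widetilde V\|_\infty$, the integral $\int\varphi(x,E)^2(E+b)^{-1}\,d\widetilde\mu(E)$ is the diagonal Green function at energy $-b$. It is bounded uniformly in $x$. On a compact interval $I\subset(0,\infty)$ of energies, the differential equation gives
$$\varphi(x)^2+\varphi'(x)^2\le C\int_x^{x+1}\varphi^2 .$$
Therefore $\sup_n\int_I|A_n(\sqrt E)|^2\,d\widetilde\mu(E)<\infty$. By Fatou's lemma, $\liminf_i|A_{n_i}|<\infty$ holds $\widetilde\mu$-almost everywhere on $I$. Comparing with (6.4), we get $\widetilde\mu'(k^2)=0$ for almost every $k>0$ with $2k\in\mathcal R$. ∎

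## Appendix A. Toolbox and proof of the product and contour estimates

### A.1. Toolbox

**Lemma A.1** (semicontinuity of entropy, [11, Section 5]). *Let $\mu_L\to\mu$ vaguely, and let $w\ge0$ be continuous with compact support. Then*
$$\int w\log\mu'\,dE\ge\limsup_{L\to\infty}\int w\log\mu_L'\,dE .$$

**Lemma A.2** (Kuroda–Birman, [20, Section XI.3]). *If two bounded real potentials differ by an integrable function, the resolvents of the corresponding half-line operators differ by a trace class operator. The a.c. parts of the two operators are therefore unitarily equivalent.*

### A.2. Proof of Lemma 3.1

(1) By Hölder's inequality, $f_1f_2\in L^s\cap C_0$ with
$$\frac1s=\min\{\sigma,\tfrac12\}+\min\{\sigma',\tfrac12\}\ge\min\{\sigma+\sigma',\tfrac12\}.$$
This gives the norm bound. The support inclusion is standard when the Fourier supports are compact. The general case follows by uniform approximation with smooth frequency cutoffs. For the last assertion, approximate $a$ uniformly by trigonometric polynomials.

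(2) Let $b_k$ be the symbol of $G_k$. On its support, $|\xi+2k|\ge2r$. Both $b_k-(1+i\xi)^{-1}$ and $b_k''$ are integrable, with holomorphic dependence on $k$. Hence the kernel of $G_k$ is holomorphic in $k$ with values in $\langle x\rangle^{-2}L^\infty$. The kernel of $P$ lies in the same space.

By Young's inequality, convolution with such a kernel is bounded from $\mathcal L^p$ to $L^p\cap L^\infty$. Its range lies in $C_0$, because $C_c$ is dense in $\mathcal L^p$. This gives the first two mapping properties. The third follows from Plancherel's theorem, since the symbols are $O(\langle\xi\rangle^{-1})$. Fourier multipliers with smooth symbols do not enlarge Fourier supports. ∎

### A.3. Proof of Lemma 3.2

Moving each variable by at most $1$ changes the exponential by a bounded factor. We may therefore replace $|f_i|$ by $|f_i|*\mathbf 1_{[0,1]}$. Write $x_i=x_1+y_i$ for $i\ge2$ and apply Hölder's inequality in $x_1$. The remaining integral is at most
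$$\int_{\mathbb R^{n-1}}e^{-\kappa\max_i|y_i|}\,dy=C\kappa^{1-n}.\qquad∎$$

### A.4. Proof of Lemma 3.3

Let $s<r$. Apply Cauchy's theorem to $W_s^n\Phi$ on $\Omega_s\cap\{\kappa>\epsilon\}$, and let $\epsilon\to0$ by dominated convergence. On the arc $k=k_0+se^{i\theta}$,
$$|W_s(k)|=s^2|1-e^{2i\theta}|=2s\kappa .$$
So the integral over $J_s$ has modulus at most $\pi s(2s)^nA$. Letting $s\to r$ concludes the proof. ∎
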